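# Pomset Logic Is Not Finitely Axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomset logic is defined by a correctness criterion on proof nets, and a presentation by inference rules has been sought since 1993. The deep inference system BV is too weak, and unless NP = coNP, so is every system with short proofs. We show, with no complexity assumption, that no finite set of rules that are valid as implications is complete, even with cut and with proofs of any length. In particular, pomset logic has no finite deep inference system. The argument works with atomic flows in place of derivations. It also applies to the logics of probabilistic coherence spaces and of finite-dimensional operator spaces, so neither BV nor any finite extension of it axiomatises these models.

## 1 Introduction

Pomset logic [16, 17] adds a self-dual non-commutative connective $\lhd$, called *seq*, to multiplicative linear logic with mix. Retoré extracted it from coherence spaces and defined it by proof nets. These enjoy cut elimination and match the semantics exactly, but many years of search produced no ordinary calculus that generates them [18]. The leading candidate was Guglielmi's system BV [10], whose finitely many rules apply at any depth inside a formula.

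Nguyễn and Straßburger [15] ruled out this candidate by finding a theorem of pomset logic that BV does not prove. One can add their formula to BV as an axiom, and do the same with the next counterexample. Does this process stop? In other words, *is pomset logic finitely axiomatisable?*

The best answer so far is conditional and partial. Provability in pomset logic is $\Sigma_2^p$-complete [15], so unless NP = coNP, no complete system has efficiently checkable proofs of polynomial size. This does not exclude systems with long proofs, and once cut is present there is no evident bound on proof size. Slavnov's sequent calculus [20] is complete, but its sequents carry relations recording paths in the net, and its rules have side conditions on these relations.

A parallel question arises in semantics. Probabilistic coherence spaces [4, 8] and finite-dimensional operator spaces [14] are models of BV [2]. To our knowledge, it was not known whether BV, or some finite extension of it, proves everything that holds in them.

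We answer both questions negatively. To study proof identity, Acclavio, Straßburger and Zamdzhiev [2] retain only the *atomic flow* [11] of a proof, follow this flow through a splitting argument, and read it as a wiring in a compact closed category underlying the model. We use this reading to define validity in the two models (Section 7), where it handles flows for which no derivation is available. Our contributions are the following.

1. For each $m\geq 2$ we give a theorem of pomset logic, of size $O(m^2)$, that cannot be derived by sound rules of size at most $m$ (Theorem 5). Hence pomset logic is not finitely axiomatisable, and infinitely many logics lie between it and BV.
2. We show that the logics of probabilistic coherence spaces and of operator spaces are not finitely axiomatisable either (Theorem 24). The first lies strictly between BV and pomset logic (Proposition 25).

The reason is that evaluating a flow passes through graphs that need not be series-parallel. Small flows need only small indecomposable graphs, and composing such flows never needs larger ones. Our formulas need arbitrarily large ones.

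Our countermodel is a polarised variant of the construction by lower sets and Chu duality due to Atkey and Kokke [3]; see also Hefford and Wilson [13]. Weakening a pomset by adding order is Gischer's subsumption [9]. Digraphs and their modular decomposition were brought into the proof theory of seq in [1].

**Outline of the paper.** Section 2 recalls pomset logic, and Section 3 states the main theorem. Section 4 presents the formulas, and Section 5 builds a model that refutes them. Section 6 shows that this model validates all small theorems. Section 7 treats the concrete models.

## 2 Preliminaries on Pomset Logic

Formulas are given by
$$A,B ::= \mathbb I \mid a \mid a^\perp \mid A\otimes B \mid A\lhd B \mid A ⅋ B,$$
where $a$ ranges over atoms. Negation is the involution that fixes $\mathbb I$, exchanges $\otimes$ and ⅋, and satisfies $(A\lhd B)^\perp=A^\perp\lhd B^\perp$. We put $A\multimap B=A^\perp ⅋ B$. The *size* of a formula is its number of literal occurrences.

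**Definition 1.** A *flow* on a list of formulas is a partition of their literal occurrences into dual pairs, called *links*. Its *graph* consists of the syntax trees and one edge for each link.

The atomic flow of a BV proof, once its zigzags are yanked straight, is a flow in this sense [2].

All paths and cycles below are simple and have a direction of traversal. They *cross* a connective if they use the edges to both of its children. A cycle alternates between links and *moves*, that is, tree paths between two leaves. A move crosses exactly one node, the lowest common ancestor of its ends.

**Definition 2.** A path or cycle is *admissible* if it crosses no ⅋ and crosses $\lhd$ only from left to right. It is *reversible* if it crosses only tensors. A flow is *correct* if it has no admissible cycle. It is *weakly correct* if it has no admissible cycle that crosses at most one $\lhd$. A formula is a *theorem* if it has a correct flow, and $\mathsf{Pom}$ is the set of theorems.

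Correctness is Retoré's criterion, the absence of alternating elementary circuits [17, 18], with the gadget of each connective contracted to one node. The set $\mathsf{Pom}$ contains the theorems of BV and is closed under substitution, tensor and modus ponens [15, 18].

**Lemma 3 (Splitting).** Consider a weakly correct flow on unit-free formulas $Z,N_1,\dots,N_k$, not all of them literals. Suppose that each $N_i$ is a literal or a tensor, and that $Z$ is not a par. Then one of the roots is a connective that lies on no cycle of the graph.

*Proof.* If the root of $Z$ is $\lhd$, relabel it $\otimes$. Relabel every other $\lhd$ as ⅋. A cycle that now crosses only tensors was, in one of its directions, admissible with at most one $\lhd$ crossed. So there is no such cycle.

By the sequentialisation theorem of Fleury and Retoré [6], a $\{\otimes,⅋\}$-flow without such cycles comes from a sequent proof in multiplicative linear logic with mix. No conclusion is a par, and some conclusion is a tensor. Going upwards through the final mix rules, we therefore reach a tensor rule that introduces a root. Deleting this root separates its two children. ∎

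## 3 What Is a Finite Proof System?

**Definition 4.** A *rule* has finitely many formulas as premises, possibly none, and a formula $B$ as conclusion. It may be used under any substitution of formulas for atoms. It is *sound of size at most $m$* if $C\multimap B$ is a theorem of size at most $m$, where $C$ is some tensor product of premises. Repetitions are allowed in $C$, and the empty product is $\mathbb I$. A rule is *sound* if this holds for some $m$.

Examples are modus ponens, any theorem taken as an axiom, and the multiplicative sequent rules, including cut and mix, with commas read as pars.

Deep inference is covered as well. A *finite deep inference system* has finitely many rewrite rules $A/B$, applied under any substitution and in any context, and its proofs start from $\mathbb I$. An equation counts as two rules. Both BV and BV with cut are such systems.

For such a system, soundness of the rules is automatic. Suppose that the set of formulas it proves lies between BV and $\mathsf{Pom}$. Applying $A/B$ inside $A^\perp ⅋ A$ shows that $A\multimap B$ is a theorem. The system is then simulated by the axiom $\mathbb I$, the axioms $A\multimap B$, modus ponens, and the six rules
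$$\frac{a\multimap b}{(a\odot c)\multimap(b\odot c)}\qquad\frac{a\multimap b}{(c\odot a)\multimap(c\odot b)}\qquad(\odot\in\{\otimes,\lhd,⅋\}).$$
These six are sound because the corresponding implications are provable in BV. So we again have a finite set of sound rules.

The main result concerns the formulas $F_N$ of the next section. Its proof is completed in Section 6.

**Theorem 5.** Let $m\ge2$ and $N=2m+2$. Then $F_N$ is a theorem of size $4N^2$, and it is not derivable by sound rules of size at most $m$.

## 4 Overlapping Processes

For a par-free formula $A$, let $\mathrm{gr}(A)$ be the labelled digraph on its literal occurrences with an arc $x\to y$ whenever the lowest common ancestor of $x$ and $y$ is a seq with $x$ on its left. This is a strict partial order.

Let $N\geq2$, with indices ranging over $1,\dots,N$. We use atoms $b_i,e_i$, atoms $p_{ij}$ for $i\ne j$, and atoms $t_{ij},s_{ij}$ for $i<j$. Put
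$$\Pi_i=\bigotimes_{j\ne i}p_{ij},\qquad H_i=\Pi_i\multimap(b_i\lhd e_i),\qquad P_{ij}=t_{ij}\lhd(p_{ij}\otimes p_{ji})\lhd s_{ij}.$$
Starting from $T_0=S_{N+1}=\mathbb I$, define
$$T_i=\Big(T_{i-1}\otimes\bigotimes_{j>i}t_{ij}\Big)\lhd b_i,\qquad S_j=e_j\lhd\Big(S_{j+1}\otimes\bigotimes_{i<j}s_{ij}\Big).$$

**Definition 6.** With $H=\bigotimes_iH_i$, $P=\bigotimes_{i<j}P_{ij}$ and $L=T_N\lhd S_1$, let
$$F_N=(H\otimes P)\multimap L.$$

Informally, $H_i$ fuses the events $p_{ij}$ into one process that begins at $b_i$ and ends at $e_i$. The schedule $L$ makes all these processes overlap.

Write $<$ for the order $\mathrm{gr}(L)$. Every $t$ and $b$ precedes every $e$ and $s$. The only other relations are
$$b_i<b_k\ \ (i<k),\qquad t_{ij}<b_k\ \ (i\le k),\qquad e_k<e_j\ \ (k<j),\qquad e_k<s_{ij}\ \ (k\le j).\tag{1}$$

**Proposition 7.** $F_N$ is a theorem of size $4N^2$.

*Proof.* Each of the $2N^2$ atoms occurs once with each polarity, so there is exactly one flow. Suppose it has an admissible cycle.

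The formula $F_N$ is the par of $L$, the $H_i^\perp$ and the $P_{ij}^\perp$, so each move stays within one of these. Consecutive moves use the two different occurrences of one atom. In $P_{ij}^\perp$ the admissible moves have the forms $t\to p$, $t\to s$ and $p\to s$. In $H_i^\perp=\Pi_i\otimes(b_i^\perp\lhd e_i^\perp)$ every move is admissible except $e_i\to b_i$.

A cycle with no move in $L$ could visit only atoms $p$. This is impossible, as each $p$ occurs in some $P_{ij}^\perp$, where there is no move $p\to p'$. So the cycle consists of moves in $L$ separated by excursions outside $L$. An excursion has one of the following forms, where $k\in\{i,j\}$ and $x\in\{b_k,e_k\}$:
$$t\to s,\qquad t_{ij}\to p\to x,\qquad t\to p\to p'\to s,\qquad b_k\to e_k,\qquad x\to p\to s_{ij}.$$
Each of these goes strictly upwards in $<$.

The cycle crosses each node at most once. Exchange the arguments of every tensor of $L$ that it crosses from right to left. The left-to-right order of the leaves of $L$ now extends $<$, and it increases along every move of the cycle in $L$. It therefore increases all the way round the cycle, a contradiction. ∎

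## 5 A Model Made of Narrow Digraphs

In this section and the next, fix $m\ge2$ and $N=2m+2$.

### 5.1 Narrow Digraphs

Digraphs are finite and loopless. They need not be transitive or acyclic, and the empty digraph $\varnothing$ is allowed.

Given a digraph $\Gamma$ and a digraph $G_v$ for each vertex $v$, the *substitution* $\Gamma[G_v]$ is the disjoint union of the $G_v$, with all arcs from $G_u$ to $G_v$ added whenever $u\to v$ in $\Gamma$. Two special cases are the disjoint union $G\parallel G'$ and the sequential composition $G;G'$, which has all arcs from $G$ to $G'$.

A set $M$ of vertices is a *module* if each vertex outside $M$ has arcs to all or none of $M$, and arcs from all or none of $M$.

**Definition 8.** A digraph is *narrow* if each induced subgraph with at least two vertices can be partitioned into at least $2$ and at most $m$ nonempty modules of that subgraph.

This is the directed form of modular width at most $m$ [7].

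**Lemma 9.** Digraphs with at most $m$ vertices are narrow. If $\Gamma$ and all $G_v$ are narrow, so is $\Gamma[G_v]$.

*Proof.* For the first claim, use singletons. For the second, an induced subgraph either lies within one $G_v$ or meets at least two. In the latter case, partition the set of those $v$ whose $G_v$ it meets, and take preimages. ∎

In particular, every $\mathrm{gr}(A)$ is narrow. Let $\mathcal G$ be the set of narrow digraphs labelled by atoms of $F_N$, up to isomorphism. For $G,G'\in\mathcal G$, write $G\leadsto G'$ if $G'$ arises from $G$ in one of two ways:

- by *adding arcs*, possibly none;
- by *firing $i$*: a module that induces $\mathrm{gr}(\Pi_i)$ is replaced by $\mathrm{gr}(b_i\lhd e_i)$, and both new vertices inherit the arcs between the module and the other vertices.

Both ends of a step must be narrow. By Lemma 9, if $\Gamma$ is narrow, a step in one $G_v$ gives a step in $\Gamma[G_v]$. We use this without further mention.

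**Lemma 10.** There is no sequence $\mathrm{gr}(P)\leadsto^*\mathrm{gr}(L)$.

*Proof.* In such a sequence every $i$ is fired exactly once. Labels stay distinct, so we identify vertices with labels. Let $i$ be fired first, in the digraph $G$. Then $G$ contains all arcs of $\mathrm{gr}(P)$, and the atoms of $\Pi_i$ form a module of $G$.

Call $b_k$ and $e_k$ the descendants of each $p_{kl}$, and let each $t$ and $s$ be its own descendant. Suppose $x\to y$ in $G$, where $x$ and $y$ are not in the same $\Pi_k$. Every step preserves or passes on this arc. Hence all descendants of $x$ precede all descendants of $y$ in $L$.

Since $(N-i)+(i-1)=2m+1$, one of the two summands exceeds $m$. The situation is symmetric under reversing all arcs, replacing each index $k$ by $N+1-k$, and exchanging $t$ with $s$ and $b$ with $e$. So assume $N-i>m$.

Consider the subgraph of $G$ induced by $p=p_{iN}$ and the vertices $q_j=p_{ji}$ and $s_j=s_{ij}$, for $j>i$. It has the arcs $q_j\to s_j$. It has the arcs $p\to s_j$, because $p_{ij}\to s_j$ and $\Pi_i$ is a module. By the observation on descendants and (1), it has

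- no arc between $p$ and any $q_j$, since no $e$ precedes a $b$;
- no arc between two of the $s_j$;
- no arc $q_k\to s_j$ with $j<k$.

Let $M$ be a module of this subgraph containing $s_j$ and $s_k$, where $j<k$. Then:

1. $q_k\in M$, since $q_k\to s_k$ and $q_k\not\to s_j$;
2. $p\in M$, since $p\to s_k$ and $p\not\to q_k$;
3. every $s_l$ is in $M$, since $p\to s_l$ and $s_j\not\to s_l$;
4. every $q_l$ is in $M$, since $q_l\to s_l$ and $q_l\not\to p$.

So $M$ is the whole subgraph. A partition into at least two modules must therefore separate all the $s_j$, and has more than $m$ blocks. This contradicts the narrowness of $G$. ∎

### 5.2 Truth Values

A set $U\subseteq\mathcal G$ is *lower* if $G\leadsto G'\in U$ implies $G\in U$. Write ${\downarrow}X$ for the least lower set containing $X$. For lower sets $U,V$ we have the lower sets
$$U\parallel V={\downarrow}\{G\parallel G' : G\in U,\ G'\in V\},\qquad U;V={\downarrow}\{G;G' : G\in U,\ G'\in V\},$$
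$$U\Rightarrow V=\{G\in\mathcal G : G\parallel G'\in V\text{ for all }G'\in U\}.$$

**Definition 11.** The *values* are two constants $0$ and $1$ and, for each lower set $U$, a *positive* value $+U$ and a *negative* value $-U$. Negation fixes $0$ and $1$ and exchanges $+U$ with $-U$. The value $1$ is a two-sided unit for $\otimes$ and $\lhd$. On the other values, $\otimes$ is given by

| $\otimes$ | $+V$ | $0$ | $-V$ |
|---|---|---|---|
| $+U$ | $+(U\parallel V)$ | $0$ | $-(U\Rightarrow V)$ |
| $0$ | $0$ | $-\mathcal G$ | $-\mathcal G$ |
| $-U$ | $-(V\Rightarrow U)$ | $-\mathcal G$ | $-\mathcal G$ |

We set $(+U)\lhd(+V)=+(U;V)$ and $(-U)\lhd(-V)=-(U;V)$, and $x\lhd y=0$ in all remaining cases. Finally, $x⅋y=(x^\perp\otimes y^\perp)^\perp$. A value is *true* if it is $1$, or is $+U$ with $\varnothing\in U$.

A *valuation* assigns values to atoms, and hence to formulas. The De Morgan laws hold for values, so evaluation commutes with negation and substitution. If $A$ has the value $+U$, we call $A$ positive and write $[A]=U$.

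The values other than $1$ are closed under the operations. Each has a *sign*, which is $+$, $0$ or $-$, and they satisfy:

- **(V1)** Each of $x\otimes y$ and $x\lhd y$ is positive iff both $x$ and $y$ are. Each of $x⅋y$ and $x\lhd y$ is negative iff both $x$ and $y$ are.
- **(V2)** If $x$ is positive, $x\otimes y$ has the sign of $y$. If $x$ is negative, $x⅋y$ has the sign of $y$. Moreover, $(-U)⅋(+V)=+(U\Rightarrow V)$.
- **(V3)** If neither $x$ nor $y$ is negative, then $x⅋y=+\mathcal G$.

**Lemma 12.** If $x$ and $y$ are true, so is $x\otimes y$. If $x$ and $x\multimap y$ are true, so is $y$.

*Proof.* Both claims are immediate if $x$ or $y$ is $1$. Otherwise, the first follows from $\varnothing\parallel\varnothing=\varnothing$. For the second, let $x=+U$. By (V2), $y=+V$ with $\varnothing\in U\Rightarrow V$. Since $\varnothing\in U$, we get $\varnothing\in V$. ∎

**Proposition 13.** There is a valuation under which $F_N$ is not true.

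*Proof.* Give each atom $a$ of $F_N$ the value $+{\downarrow}\{\mathrm{gr}(a)\}$. By induction, $[A]={\downarrow}\{\mathrm{gr}(A)\}$ for each par-free, negation-free formula $A$ over these atoms that contains at least one atom.

Since $\mathrm{gr}(\Pi_i)\leadsto\mathrm{gr}(b_i\lhd e_i)$, we have $\varnothing\in[H_i]$ for all $i$. Hence $\mathrm{gr}(P)\in[H\otimes P]$. If $F_N$ were true, we would get $\mathrm{gr}(P)\in[L]$, contrary to Lemma 10. ∎

## 6 Small Flows Stay Narrow

We now show that all theorems of size at most $m$ are true. We have no calculus on whose derivations to induct, so we split the flow itself. In Lemmas 14, 15 and 17, formulas are unit-free and no atom occurring in them has the value $1$.

**Lemma 14.** If there is a weakly correct flow on $Z,N_1,\dots,N_k$ and all $N_i$ are negative, then $Z$ is positive.

*Proof.* We use induction on the number of nodes. Deleting a root or a connected component preserves weak correctness.

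If some $N_i$ is a par or a seq, its arguments are negative by (V1). Delete its root and apply the induction hypothesis.

Suppose $Z=X⅋Y$. If neither argument is negative, use (V3). If, say, $X$ is negative, delete the root of $Z$. Then $Y$ is positive by induction, and so is $Z$ by (V2).

If all the formulas are literals, $Z$ is dual to some $N_i$ and hence positive.

Otherwise, Lemma 3 gives a root whose deletion leaves its arguments $X$ and $Y$ in different components. If it is the root of $Z$, then $X$ and $Y$ are positive by induction, and (V1) applies. If it is the root of $N_i=X\otimes Y$, we may assume that the component of $X$ does not contain $Z$. Then $X$ is positive by induction, so $Y$ is negative by (V2). Discard the component of $X$ and apply the induction hypothesis to the rest. ∎

**Lemma 15.** Under the hypotheses of Lemma 14, the root of each $N_i$ is joined to the root of $Z$ by a reversible path.

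*Proof.* Replace $N_i$ and $Z$ by the single formula $N_i\lhd Z$, which is not positive. By Lemma 14, the new flow has an admissible cycle crossing at most one seq. This cycle must cross the new root, so its other crossings are all tensors. Deleting the new root leaves the required path. ∎

Splitting a flow leads to hypotheses arranged in an arbitrary digraph. The next definition gives the invariant that we maintain.

**Definition 16.** A *sequent* $\Gamma\vdash C$ consists of a digraph $\Gamma$ with a formula $A_v$ at each vertex $v$, a formula $C$, and a flow on $C$ and the $A_v^\perp$. We identify $v$ with the root of $A_v^\perp$. The sequent is *safe* if its flow is correct and, for each arc $u\to v$ of $\Gamma$, there is no admissible path from $v$ to $u$.

Paths always run in the graph of the flow. They never use arcs of $\Gamma$.

**Lemma 17.** Let $\Gamma\vdash C$ be a safe sequent with at most $m$ literal occurrences, in which all $A_v$ are positive. Then $C$ is positive, and $\Gamma[G_v]\in[C]$ for every choice of $G_v\in[A_v]$.

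*Proof.* Positivity is Lemma 14. For the second claim we use induction on the number of nodes in the syntax trees. The digraph of each sequent below has at most $m$ vertices, so all the substitutions are narrow by Lemma 9.

*Case 1: some $A_h$ is $X\otimes Y$ or $X\lhd Y$.* Both $X$ and $Y$ are positive. Delete the root $h$, leaving roots $x$ and $y$. In $\Gamma$, replace $h$ by $x$ and $y$, both inheriting the arcs of $h$. In the case of seq, also add $x\to y$. Call the result $\Gamma'$.

The sequent $\Gamma'\vdash C$ is safe. A path violating an inherited arc extends by one edge to a path violating the arc at $h$. A path violating the new arc runs from $y$ to $x$, and closes through $h$ to an admissible cycle.

There are $G_x\in[X]$ and $G_y\in[Y]$ with $G_h\leadsto^*G_x\parallel G_y$ or $G_h\leadsto^*G_x;G_y$, respectively. So $\Gamma[G_v]\leadsto^*\Gamma'[G_v]$, which lies in $[C]$ by induction.

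*Case 2: $C=X⅋Y$.* If neither argument is negative, then $[C]=\mathcal G$. Otherwise, say $X$ is negative. Add to $\Gamma$ an isolated vertex labelled $X^\perp$, and take $Y$ as the conclusion. This sequent is safe. By induction, $\Gamma[G_v]\parallel G'\in[Y]$ for all $G'\in[X^\perp]$. By (V2), this says $\Gamma[G_v]\in[C]$.

From now on, each $A_v^\perp$ is a literal or a tensor, and $C$ is not a par. The graph of the flow is connected by Lemma 15. If all the formulas are literals, then $\Gamma$ is a single vertex labelled $C$, and we are done. Otherwise, Lemma 3 gives a root whose deletion leaves exactly two components.

*Case 3: this is the root of $C=X_1\odot X_2$, with $\odot\in\{\otimes,\lhd\}$.* Let $\Gamma_i$ be the subgraph of $\Gamma$ induced by the vertices in the component of $X_i$. Each $\Gamma_i\vdash X_i$ is safe, so $\Gamma_i[G_v]\in[X_i]$.

Take $v\in\Gamma_1$ and $u\in\Gamma_2$. Lemma 15 joins them by disjoint reversible paths to the roots of $X_1$ and $X_2$. Crossing the root of $C$, we get an admissible path from $v$ to $u$. So $\Gamma$ has no arc $u\to v$. If $\odot=\otimes$, the path is reversible, and there is no arc $v\to u$ either.

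By adding arcs, $\Gamma[G_v]$ therefore rewrites to $\Gamma_1[G_v];\Gamma_2[G_v]$ in the case of seq, and to $\Gamma_1[G_v]\parallel\Gamma_2[G_v]$ in the case of tensor. The result lies in $[C]$.

*Case 4: this is a root $h$ with $A_h=X⅋Y$.* By symmetry, assume that $C$ is in the component of $X^\perp$, and let $x$ be the root of $X^\perp$. Let $\Delta$ be the subgraph of $\Gamma$ induced by the vertices in the component of $Y^\perp$.

The sequent $\Delta\vdash Y^\perp$ is safe. So $Y^\perp$ is positive and $\Delta[G_v]\in[Y^\perp]$. By (V2), $X$ is positive and $[A_h]=[Y^\perp]\Rightarrow[X]$. Hence
$$G_x:=G_h\parallel\Delta[G_v]\in[X].$$

By Lemma 15, each $v\in\Delta$ has a reversible path to the root of $Y^\perp$ within its component. This path extends to $h$, so $\Gamma$ has no arc between $v$ and $h$. It extends further, across the tensor $h$, to $x$. Thus every $v\in\Delta\cup\{h\}$ has a reversible path to $x$ that meets the component of $X^\perp$ only in $x$.

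Obtain $\Gamma'$ by contracting $\Delta\cup\{h\}$ to the single vertex $x$, labelled $X$. It has an arc $u\to x$ if $u\to v$ for some $v\in\Delta\cup\{h\}$, and likewise for arcs $x\to u$. A path violating such an arc, joined to the reversible path between $v$ and $x$, would violate the corresponding arc of $\Gamma$. So $\Gamma'\vdash C$ is safe, and $\Gamma'[G_v]\in[C]$ by induction.

Since there are no arcs between $h$ and $\Delta$, the digraph $\Gamma'[G_v]$ arises from $\Gamma[G_v]$ by adding arcs. Hence $\Gamma[G_v]\in[C]$. ∎

**Proposition 18.** Every theorem of size at most $m$ is true under every valuation.

*Proof.* Take a correct flow. Erase all units and all literals of value $1$, suppressing the connectives that lose an argument. The two ends of a link are erased together, and the value is unchanged. A cycle in the new graph lifts to a cycle in the old one with the same crossings, so the flow stays correct.

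If nothing remains, the value is $1$. Otherwise, apply Lemma 17 with $\Gamma=\varnothing$. ∎

*Proof of Theorem 5.* The first claim is Proposition 7. By Proposition 18 and Lemma 12, a sound rule of size at most $m$ preserves truth under every valuation. So do its substitution instances, since evaluation commutes with substitution. Hence every derivable formula is true under every valuation. By Proposition 13, $F_N$ is not. ∎

**Corollary 19.** Pomset logic is not axiomatised by any finite set of sound rules, or by any finite deep inference system. There is an infinite strictly increasing chain of logics between BV and pomset logic.

*Proof.* The first claim follows from Theorem 5 and the simulation in Section 3. For the second, take the sound rules that simulate BV with cut, and add all theorems of size at most $k$ as axioms. The resulting logics increase with $k$ and have union $\mathsf{Pom}$. By Theorem 5, none equals $\mathsf{Pom}$. ∎

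## 7 Concrete Models

Let $\mathbf C$ be one of the following two categories.

- $\mathbf{FdOS}$ consists of finite-dimensional operator spaces and complete contractions. The connectives $\otimes$, $\lhd$ and ⅋ are the projective, Haagerup and injective tensor products [5, 14].
- $\mathbf{PCoh}$ consists of finite-dimensional probabilistic coherence spaces [4, 8]. An object $X$ is a compact, convex, down-closed set $\mathsf PX\subseteq\mathbb R_+^n$ containing a positive multiple of each basis vector. Morphisms are the linear maps preserving these sets. The dual consists of the $y\ge0$ with $\langle x,y\rangle\le1$ for all $x\in\mathsf PX$.

Write $\boxtimes$ for the tensor product of vector spaces. In $\mathbf{PCoh}$, the set $\mathsf P(X\otimes Y)$ is the down-closed convex hull of the $x\boxtimes y$ with $x\in\mathsf PX$ and $y\in\mathsf PY$. The set $\mathsf P(X\lhd Y)$ consists of the finite sums $\sum_kx_k\boxtimes y_k$ with $x_k\geq0$, $\sum_kx_k\in\mathsf PX$ and all $y_k\in\mathsf PY$. The opposite convention for seq merely mirrors all formulas.

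In both categories, forgetting the structure is a faithful functor into a compact closed category, and it sends all three connectives to $\boxtimes$ [2]. Given an interpretation of the atoms, a flow on $F$ therefore defines a linear form on the interpretation of $F^\perp$, by pairing linked factors.

**Definition 20.** A flow on $F$ is *valid* in $\mathbf C$ if this form is a morphism $F^\perp\to\mathbb I$ under every interpretation. The set of formulas with a valid flow is $\mathrm{Log}(\mathbf C)$.

The flow of a BV proof is valid [2, Section 6], so $\mathrm{Log}(\mathbf C)$ contains the theorems of BV.

### 7.1 Boxes and Networks

We treat both models at once, using matrices of vectors. For operator spaces this viewpoint is standard, and a categorical account is given in [12].

A *box* for $X$ is a finite rectangular matrix with entries in the vector space of $X$, subject to one condition. In $\mathbf{FdOS}$, its norm is at most $1$. In $\mathbf{PCoh}$, its entries are nonnegative and each row sums to an element of $\mathsf PX$. We write $x\boxtimes y$ for the Kronecker product and $x\cdot y$ for the matrix product, with entries multiplied by $\boxtimes$.

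**Lemma 21.** In both categories:

1. A linear map is a morphism iff it sends boxes to boxes. The boxes of a given shape form a closed set. Entries of boxes are boxes, and identity matrices are boxes for $\mathbb I$.
2. If $x$ and $y$ are boxes for $X$ and $Y$, then $x\boxtimes y$ is a box for $X\otimes Y$, and $x\cdot y$, when defined, is a box for $X\lhd Y$.
3. Every box for $X\lhd Y$ is a limit of boxes $x\cdot y$. Every box for $X\otimes Y$ is a limit of boxes $\alpha\cdot(x\boxtimes y)\cdot\beta$, where $\alpha$ and $\beta$ are boxes for $\mathbb I$.
4. There is an object $E$ such that, for both $X=E$ and $X=E^\perp$, some $2\times1$ box $x$ for $X$ and some $1\times2$ box $y$ for $X^\perp$ satisfy $\langle x_i,y_j\rangle=\delta_{ij}$.

The proof is in Appendix A.

A *network* on a par-free formula $A$ has finitely many wires, each with a finite index set. A wire either follows an arc of $\mathrm{gr}(A)$, or enters a literal from outside, or leaves a literal for the outside. Each literal carries a box, with rows indexed jointly by its incoming wires and columns by its outgoing wires. The *result* of the network is the matrix obtained by tensoring the entries and summing over the indices of the internal wires.

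**Lemma 22.** The result of a network on $A$ is a box for $A$.

*Proof.* We use induction on $A$. Literals and the unit are immediate. If $A$ has arguments $A_1$ and $A_2$, cut the wires between them, and let $x_1$ and $x_2$ be the results of the two parts.

For a tensor, no wire is cut, and the result is $x_1\boxtimes x_2$. For a seq, all cut wires run from $A_1$ to $A_2$. So $x_1$ has shape $I_1\times(J_1\times K)$ and $x_2$ has shape $(K\times I_2)\times J_2$, and the result is $(x_1\boxtimes\mathrm{id}_{I_2})\cdot(\mathrm{id}_{J_1}\boxtimes x_2)$. In both cases, Lemma 21(2) applies. ∎

### 7.2 The Logics of the Two Models

The second half of the next proof follows the pattern of the semantic characterisations of correctness in [18, 19].

**Proposition 23.** Every $F_N$ belongs to $\mathrm{Log}(\mathbf C)$, and $\mathrm{Log}(\mathbf C)\subseteq\mathsf{Pom}$.

*Proof.* For the first claim, we must show that the linear map $f\colon H\otimes P\to L$ given by the flow is a morphism. This map evaluates each $H_i$ on $\Pi_i$ and permutes the remaining factors.

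The map $f$ commutes with limits and with multiplication by scalar matrices. By Lemma 21(1–3), it is enough to apply it to a Kronecker product of boxes $h_i$ for the $H_i$ and boxes
$$\mathbf t_{ij}\cdot(\mathbf p_{ij}\boxtimes\mathbf p_{ji})\cdot\mathbf s_{ij}$$
for the $P_{ij}$. Here bold letters are boxes for the corresponding atoms, and the scalar matrices of the inner tensor have been absorbed into $\mathbf t_{ij}$ and $\mathbf s_{ij}$.

Evaluation is a morphism. So it sends the Kronecker product of $h_i$ and the $\mathbf p_{ij}$, for $j\ne i$, to a box for $b_i\lhd e_i$. By continuity, we may assume that this box is $\mathbf b_i\cdot\mathbf e_i$. The image under $f$ is then described by the boxes $\mathbf t,\mathbf b,\mathbf e,\mathbf s$, with internal wires
$$t_{ij}\to b_i,\quad t_{ij}\to b_j,\quad b_i\to e_i,\quad e_i\to s_{ij},\quad e_j\to s_{ij}.$$
All of these are arcs of $\mathrm{gr}(L)$. So the image is a box by Lemma 22.

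For the second claim, let a flow on $F$ have an admissible cycle. Interpret every atom by $E$. In $F^\perp$, replace each par that the cycle crosses by a seq, with its arguments in the order of crossing. Replace every other par by a tensor. The resulting formula $A$ has a morphism to $F^\perp$ that only permutes factors, built from symmetries and the maps $X\otimes Y\to X\lhd Y\to X⅋Y$.

Each move of the cycle is now an arc of $\mathrm{gr}(A)$. Put a wire with two indices along it. Each link of the cycle joins the end of one move to the start of the next. Give the former the column $x$ and the latter the row $y$ of Lemma 21(4). On every other link, use the entries $x_1$ and $y_1$.

By Lemma 22, we obtain a $1\times1$ box for $F^\perp$. The form defined by the flow sends it to the trace of the $2\times2$ identity matrix. As $2$ is not a box for $\mathbb I$, the flow is not valid. ∎

**Theorem 24.** Neither $\mathrm{Log}(\mathbf{PCoh})$ nor $\mathrm{Log}(\mathbf{FdOS})$ is axiomatised by finitely many rules whose implications are valid in the model, or by a finite deep inference system. In particular, BV is incomplete for both.

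*Proof.* By Proposition 23 and Section 3, such a system would give finitely many sound rules deriving every $F_N$. This contradicts Theorem 5. ∎

### 7.3 A Logic Strictly in Between

For probabilistic coherence spaces, Theorem 24 concerns a logic different from $\mathsf{Pom}$. The witness is the formula of [15], refuted by means of the smallest imperfect graph, the pentagon.

**Proposition 25.** $\mathrm{Log}(\mathbf{PCoh})\ne\mathsf{Pom}$.

*Proof.* Consider
$$((a\lhd b)\otimes(c\lhd d))⅋((e\lhd f)\otimes(g\lhd h))⅋(a^\perp\lhd h^\perp)⅋(e^\perp\lhd b^\perp)⅋(g^\perp\lhd d^\perp)⅋(c^\perp\lhd f^\perp).$$
Its unique flow is correct: an admissible cycle would have to visit $a,h,e,b,c,f,g,d$ in this order, crossing each tensor twice.

Index coordinates by $\{0,1,2\}$. Interpret $a,c,e,g$ by the cube $[0,1]^3$, and $b,d,f,h$ by its dual. Then a seq from the first group to the second consists of the substochastic matrices. Each such matrix is dominated by a convex combination of graphs of functions.

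In the negation of the formula, choose identity matrices for the last four factors. The pairing then identifies the coordinates $(e,f,g,h)$ with $(b,c,d,a)$. Arrange the following five points $(a,b,c,d)$ in a cycle:
$$0000,\quad 0111,\quad 0022,\quad 1120,\quad 1001.$$

Two consecutive points agree on $a$ but not $b$, or on $c$ but not $d$. So the product of the graphs of two functions $a\mapsto b$ and $c\mapsto d$ contains at most two of the points. Two non-consecutive points agree on $b$ but not $c$, or on $d$ but not $a$. So the same bound holds for functions $b\mapsto c$ and $d\mapsto a$.

Giving each point weight $1/2$ therefore defines an element of the dual of each of the two tensors. The flow evaluates these choices to $5/4>1$. ∎

## 8 Conclusion and Future Work

The gap between BV and pomset logic cannot be closed by finitely many sound rules. The same is true of the gaps between BV and the logics of probabilistic coherence spaces and of operator spaces. One family of formulas witnesses all three facts.

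**Other models.** Theorem 5 applies to any model that validates the $F_N$ and validates only theorems of pomset logic. This includes coherence spaces [18] and the higher-order causal theories of Simmons and Kissinger, whose causal logic conservatively extends pomset logic [19].

**Other kinds of rules.** Our result covers all finite deep inference systems. For Hilbert and sequent systems, it covers rules that are sound in the sense of Definition 4. It does not cover side conditions such as those of [20], or rules that preserve theoremhood without being sound in this sense. We do not know whether finitely many rules of the latter kind can suffice.

**The exact logics of the models.** We have not determined $\mathrm{Log}(\mathbf{PCoh})$ or $\mathrm{Log}(\mathbf{FdOS})$. We leave open whether they are decidable, and whether the second equals pomset logic.

## References

1. M. Acclavio, R. Horne, S. Mauw, L. Straßburger. A graphical proof theory of logical time. FSCD 2022.
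2. M. Acclavio, L. Straßburger, V. Zamdzhiev. Proof identity and categorical models of BV. FSCD 2026. arXiv:2604.25501.
3. R. Atkey, W. Kokke. A semantic proof of generalised cut elimination for deep inference. arXiv:2404.06233, 2024.
4. R. Blute, P. Panangaden, S. Slavnov. Deep inference and probabilistic coherence spaces. *Appl. Categ. Structures* 20(3):209–228, 2012.
5. E. G. Effros, Z.-J. Ruan. *Operator Spaces*. Clarendon Press, 2000.
6. A. Fleury, C. Retoré. The mix rule. *Math. Structures Comput. Sci.* 4(2):273–285, 1994.
7. J. Gajarský, M. Lampis, S. Ordyniak. Parameterized algorithms for modular-width. IPEC 2013.
8. J.-Y. Girard. Between logic and quantic: a tract. In *Linear Logic in Computer Science*, Cambridge University Press, 2004.
9. J. L. Gischer. The equational theory of pomsets. *Theoret. Comput. Sci.* 61:199–224, 1988.
10. A. Guglielmi. A system of interaction and structure. *ACM Trans. Comput. Logic* 8(1), 2007.
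11. A. Guglielmi, T. Gundersen. Normalisation control in deep inference via atomic flows. *Log. Methods Comput. Sci.* 4(1:9), 2008.
12. J. Hefford. Operator spaces as a localisation. arXiv:2612.13655, 2026.
13. J. Hefford, M. Wilson. A BV-category of spacetime interventions. arXiv:2502.19022, 2025.
14. T. Li, V. Zamdzhiev. Quantum coherence spaces revisited: a von Neumann (co)algebraic approach. FoSSaCS 2026. arXiv:2601.15832.
15. L. T. D. Nguyễn, L. Straßburger. A system of interaction and structure III: the complexity of BV and pomset logic. *Log. Methods Comput. Sci.* 19(4:25), 2023.
16. C. Retoré. *Réseaux et séquents ordonnés*. PhD thesis, Université Paris VII, 1993.
17. C. Retoré. Pomset logic: a non-commutative extension of classical linear logic. TLCA 1997.
18. C. Retoré. Pomset logic: the other approach to noncommutativity in logic. In *Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics*, Springer, 2021. arXiv:2001.02155.
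19. W. Simmons, A. Kissinger. A complete logic for causal consistency. arXiv:2403.09297, 2024.
20. S. Slavnov. On noncommutative extensions of linear logic. *Log. Methods Comput. Sci.* 15(3:30), 2019.

## A Proof of Lemma 21

In $\mathbf{FdOS}$, items 1–3 restate the basic properties of matrix norms and the definitions of complete contractions, the projective norm and the Haagerup norm [5, §§2.1, 2.2, 7.1, 9.2]. In $\mathbf{PCoh}$, items 1 and 2 follow by taking row sums.

For item 3 in $\mathbf{PCoh}$, let $z$ be a box. Bound the sum of its $i$-th row by
$$w_i=\sum_{k\in K_i}\lambda_k\,x_k\boxtimes y_k,$$
where the finite sets $K_i$ are disjoint and $y_k\in\mathsf PY$. For $X\otimes Y$, take $x_k\in\mathsf PX$ and convex coefficients $\lambda_k$. For $X\lhd Y$, take $\lambda_k=1$ and $\sum_{k\in K_i}x_k\in\mathsf PX$.

Put $r_{ij}(a,b)=z_{ij}(a,b)/w_i(a,b)$, with $0/0=0$. Then $\sum_jr_{ij}(a,b)\le1$. Below, $\delta_a$ is a basis vector, $k\in K_i$, and unspecified entries are zero.

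For $X\lhd Y$, set
$$x_{i,(k,a)}=x_k(a)\,\delta_a,\qquad y_{(k,a),j}=\sum_b y_k(b)\,r_{ij}(a,b)\,\delta_b.$$
These are boxes, and $z=x\cdot y$.

For $X\otimes Y$, set
$$\alpha_{i,(k,k)}=\lambda_k,\qquad x_{k,(k,a)}=x_k(a)\,\delta_a,\qquad y_{k,(k,b)}=y_k(b)\,\delta_b,\qquad \beta_{((k,a),(k,b)),j}=r_{ij}(a,b).$$
These are boxes, and $z=\alpha\cdot(x\boxtimes y)\cdot\beta$.

For item 4, in $\mathbf{PCoh}$ let $W$ be the space of subprobability vectors on two points, whose dual is the unit square. In $\mathbf{FdOS}$, let $W$ be the two-dimensional row space, whose dual is the column space [5, §3.4]. In both cases, the column of basis vectors is a box for $W$, and the row of dual basis vectors is a box for $W^\perp$.

Let $E$ be the categorical product of $W$ and $W^\perp$. Then $W$ is a retract of $E$. Since $W^\perp$ is also a retract of $E$, the space $W$ is a retract of $E^\perp$ as well. In either case, apply the inclusion to the column and the dual of the retraction to the row. The results are boxes with the same pairings. ∎
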